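\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\R}{\mathbf R}
\newcommand{\x}{\mathbf x}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Consistent evaluations and stochastic differential utility]{Stationary Dynamically Consistent Evaluations Are Stochastic Differential Utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Must a dynamically consistent agent be solving a backward stochastic differential equation? The known affirmative answers use the linear structure of the scale of values, through domination, convexity or translation invariance. We give an answer that uses only its order. Let $\cE_{s,t}[X;c]$ be the value at time $s$ of a consumption plan $c$ followed by an outcome $X$ at time $t$, in a Brownian filtration. Suppose that $\cE$ is dynamically consistent, strictly monotone, stationary and continuous.

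Our main result is that there are an increasing homeomorphism $S$ and a deterministic function $g(c,y,z)$ such that $S(\cE_{s,t}[X;c])$ is the unique bounded solution of the backward equation with generator $g$ and terminal value $S(X)$. The generator has at most quadratic growth in $z$, and $S$ is unique up to a differentiable change of variable. It follows that every continuous recursive preference over adapted consumption plans is a generalized stochastic differential utility.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Consider an agent who observes a $d$-dimensional Brownian motion $B$, with filtration $(\cF_t)$. She follows an adapted consumption plan $c$ up to a time $t$ and then obtains a bounded $\cF_t$-measurable outcome $X$. This outcome may be a sum of money or a level of continuation utility. Write $\cE_{s,t}[X;c]$ for the outcome at time $s\le t$ that she finds equally good, so that
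\[
\cE_{s,t}[\,\cdot\,;c]:L^\infty(\cF_t)\longrightarrow L^\infty(\cF_s).
\]
We impose the following \textbf{axioms}. Here $\theta_s$ is the shift $B\mapsto B_{s+\cdot}-B_s$.

\smallskip\noindent\textbf{(A1)} Strict monotonicity: if $X\ge X'$, then $\cE_{s,t}[X;c]\ge\cE_{s,t}[X';c]$. For $s=0$ the inequality is strict unless $X=X'$ a.s.

\noindent\textbf{(A2)} $\cE_{t,t}[X;c]=X$.

\noindent\textbf{(A3)} Dynamic consistency: $\cE_{r,s}[\cE_{s,t}[X;c];c]=\cE_{r,t}[X;c]$.

\noindent\textbf{(A4)} Zero--one law: if $A\in\cF_s$, $X=X'$ on $A$, and $c=c'$ on $(s,t]\times A$, then $\cE_{s,t}[X;c]=\cE_{s,t}[X';c']$ on $A$.

\noindent\textbf{(St)} Stationarity: $\cE_{s,s+t}[X\circ\theta_s;c_{\cdot-s}\circ\theta_s]=\cE_{0,t}[X;c]$.

\noindent\textbf{(Co)} Continuity: if $t_n\to t$, $X_n\to X$ boundedly in probability and $c_n\to c$ in measure, then $\cE_{s,t_n}[X_n;c_n]\to\cE_{s,t}[X;c]$ in probability.

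\begin{remark}
With a single consumption level, (A1)--(A4) are the axioms of Peng \cite{P}, with the strict monotonicity of \cite{CHMP}. Condition (St) corresponds to the stationarity postulate of Koopmans \cite{K}: the agent's view of a prospect depends neither on the date nor on the past.
\end{remark}

\begin{remark}
The axioms are ordinal. Call an increasing homeomorphism $S$ of $\R$ a \emph{scale}. If $\cE$ satisfies the axioms, so does $S(\cE_{s,t}[S^{-1}(X);c])$.
\end{remark}

The standard examples are the $g$-evaluations, given by the backward stochastic differential equation (BSDE) of Pardoux and Peng \cite{PP},
\[
Y_s=X+\int_s^tg(c_r,Y_r,Z_r)\,dr-\int_s^tZ_r\,dB_r .
\]
In economics they are called stochastic differential utilities. They were introduced by Duffie and Epstein \cite{DE}, and with a general dependence on $z$ by Lazrak and Quenez \cite{LQ}. They include the model of ambiguity of Chen and Epstein \cite{CE}.

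Are there any other examples? Coquet, Hu, M\'emin and Peng \cite{CHMP} showed that there are none among translation invariant expectations dominated by the generator $\mu|z|$. Peng \cite{P} did the same for evaluations satisfying
\[
\cE_{s,t}[X]-\cE_{s,t}[X']\le\cE^{g_\mu}_{s,t}[X-X'],\qquad g_\mu=\mu(|y|+|z|).
\]
Domination has since been weakened by Hu, Ma, Peng and Yao \cite{HMPY}, by Zheng and Li \cite{ZL}, and by Zheng \cite{Z}, who also treats a condition of absolute continuity. Cohen \cite{C} considered other filtrations. For concave translation invariant utilities, duality takes the place of domination; see \cite{DPR,DHB}. All these hypotheses refer to the given scale of values. Some hypothesis of that kind is needed for a BSDE in the given scale, since otherwise the value process need not be a semimartingale (Example \ref{ex:eu}).

The same question arises in utility theory, where no scale is given. In discrete time, recursive utility is derived from axioms on preferences \cite{K,KP}. In continuous time, the equation is taken as the definition \cite{DE} or obtained as a limit of smooth discrete recursions \cite{KS}. The closest ordinal result is that of Kupper and Schachermayer \cite{KuS}, who derive expected utility from time consistency and law invariance.

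The objective of this paper is to prove that \emph{the six axioms alone make $\cE$ a $g$-evaluation in a suitable scale} (Theorem \ref{main}). We assume no domination, convexity, translation invariance, normalization or modulus of continuity. The differentiable structure on the set of values and the quadratic growth of $g$ are conclusions. In this respect the theorem resembles Feller's construction of the natural scale of a one-dimensional diffusion. Corollary \ref{koop} deduces stochastic differential utility from two axioms on a preference over consumption plans.

The paper is organized as follows. Section \ref{s2} gives the setting and Section \ref{s3} the main result. In Section \ref{s4} we find scales in which Brownian motion is a fair gamble. In Section \ref{s5} we show that strict monotonicity is automatically uniform. Section \ref{s6} introduces two indirect utilities, which do the work of domination. The generator is constructed by testing in Section \ref{s7} and identified in Section \ref{s8}. The main theorem is proved in Section \ref{s9}. The last section treats random maturities and proves the corollary.

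We borrow several devices. The use of dividends and of test payoffs comes from \cite{P,BCHMP}. Our indirect utilities are relatives of the shortfall risk of \cite{FL}, and they are made concave by gambles as in \cite{DS}. Section \ref{s4} uses the sliding method of \cite{BN}.

\section{Basic setting and $\cE$-martingales}\label{s2}

\subsection{Basic setting}
We work on the Wiener space $(\Omega,P)$ with its augmented filtration. Consumption takes values in a compact metric space $(\mathbf C,\rho)$, and we fix $c_0\in\mathbf C$. A \emph{plan} is a predictable $\mathbf C$-valued process. Plans are identified, and converge, with respect to the measure $e^{-t}dt\times dP$. Throughout, $\cE$ satisfies the six axioms.

A \emph{contract} is a triple $\x=(\tau,X,c)$, where $\tau$ is a bounded stopping time, $X\in L^\infty(\cF_\tau)$ and $c$ is a plan. Contracts converge if their maturities and payoffs converge boundedly in probability and their plans converge. For a stopping time $\sigma\le\tau$, let $\x^\sigma$ be the random contract that remains at time $\sigma$. It is obtained by freezing the path up to $\sigma$ and restarting the clock.

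Put $e(t,X,c)=\cE_{0,t}[X;c]$. By (A2), (A4) and (Co), for every $R$,
\begin{equation}\label{small}
\sup\{|e(t,y,c)-y|:\ |y|\le R+1,\ c\text{ a plan}\}\longrightarrow0\qquad(t\to0).
\end{equation}
Choose $T_R\in(0,1]$, nonincreasing in $R$, such that this supremum is at most $1/2$ for $t\le T_R$. A contract is \emph{short} if $|X|\le R$ and $\tau\le T_R$ for some $R$. In each construction below the payoffs lie in a fixed bounded set, and horizons are taken so small that all contracts are short.

\subsection{Random maturities}
The following proposition is proved in Section \ref{s10}.

\begin{proposition}\label{ext}
The functional $e$ extends to all short contracts, with these properties.

\noindent{\rm(i)} It is continuous and strictly increasing in $X$, and it depends on $c$ only through $c|_{[0,\tau]}$.

\noindent{\rm(ii)} For each short contract $\x$ there is a bounded continuous process $Y$ with $Y_\sigma=e(\x^\sigma)$ for all stopping times $\sigma\le\tau$. Moreover $e(\x)=e(\sigma,Y_\sigma,c)$ if the latter contract is short.

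\noindent{\rm(iii)} Statement {\rm(ii)} also holds for every contract with deterministic maturity $T$, and then $Y_s=\cE_{s,T}[X;c]$.
\end{proposition}

\begin{definition}
A bounded continuous adapted process $Y$ is an \emph{$\cE$-martingale} on $[0,\tau]$, with plan $c$, if for some $\eps>0$ we have $Y_\sigma=e((\sigma',Y_{\sigma'},c)^\sigma)$ for all stopping times $\sigma\le\sigma'\le\tau\wedge(\sigma+\eps)$.
\end{definition}

The processes in Proposition \ref{ext} are $\cE$-martingales. By the same proposition, $\cE$-martingales can be stopped, shifted to a stopping time, and concatenated. Put $\Phi_t(y)=e(t,y,c_0)$. For small $t$, the curve $t\mapsto\Phi_t^{-1}(y)$ is a deterministic $\cE$-martingale with plan $c_0$. We call it the \emph{flow} from $y$.

\subsection{Generators}
\begin{definition}
A \emph{generator} on an open interval $J$ is a Borel function $g:\mathbf C\times J\times\R^d\to\R$ such that, for each compact $K\subset J$,
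\begin{equation}\label{growth}
|g(c,y,z)|\le C+m(y)|z|^2,\qquad y\in K,
\end{equation}
for some constant $C$ and some $m\in L^1(K)$.
\end{definition}

A \emph{solution} of
\begin{equation}\label{sde}
dY_t=-g(c_t,Y_t,Z_t)\,dt+Z_t\,dB_t
\end{equation}
is a continuous adapted process $Y$, with values in a compact subset of $J$, that satisfies \eqref{sde} for some predictable $Z$ with $\int(|Z|^2+|g(c,Y,Z)|)dt<\infty$ a.s.

A continuous semimartingale $Y=Y_0+A+\int Z\,dB$ on $[0,T]$ is \emph{regular} if $E[|A|_T+\int_0^T|Z|^2dt]<\infty$, where $|A|$ is the variation of $A$. By Tanaka's formula its expected local times are then bounded. Hence
\begin{equation}\label{occ}
E\int_0^T|\mu(Y_t)|\,|Z_t|^2dt\le C_Y\|\mu\|_{L^1}\qquad\text{for all }\mu\in L^1(\R).
\end{equation}

\begin{lemma}\label{reg}
Let $Y$ be continuous with values in a compact interval $K$. Let $\psi$ be bi-Lipschitz and a difference of convex functions near $K$. If $\psi(Y_t)-\Lambda t$ is a supermartingale, then $Y$ is regular, with a bound depending only on $\psi,K,\Lambda,T$. This applies to every solution of \eqref{sde}, with $\psi'=\exp(-2\int m)$.
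\end{lemma}
\begin{proof}
A bounded continuous supermartingale is regular, with a bound depending only on its supremum. Apply the It\^o--Tanaka formula to $\psi^{-1}$. For a solution of \eqref{sde}, the drift of $\psi(Y)$ is at most $C\psi'(Y)$ by \eqref{growth}.
\end{proof}

We use one result on forward equations \cite{LG}. If $\alpha\in L^1(\R)$ and $z\ne0$, then
\begin{equation}\label{zv}
dY=\alpha(Y)\,dt+z\,dB
\end{equation}
has a unique strong solution from each initial point. If $\psi'=\exp(-2\int\alpha/|z|^2)$, then $\psi(Y)$ is a martingale whose volatility is bounded above and away from zero.

\section{Main result: $\cE$ is determined by a scale and a function $g$}\label{s3}

\begin{theorem}\label{main}
Let $\cE$ satisfy {\rm(A1)--(A4), (St)} and {\rm(Co)}. Then there are a scale $S$ and a generator $g$ on $\R$ with the following property. For all $t$, $X\in L^\infty(\cF_t)$ and $c$, the BSDE
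\begin{equation}\label{bsde}
Y_s=S(X)+\int_s^tg(c_r,Y_r,Z_r)\,dr-\int_s^tZ_r\,dB_r,\qquad s\in[0,t],
\end{equation}
has exactly one solution with $Y$ bounded, and
\[
\cE_{s,t}[X;c]=S^{-1}(Y_s).
\]
If $(\tilde S,\tilde g)$ is another such pair, then $\tilde S\circ S^{-1}$ has a positive, locally absolutely continuous derivative. If $\tilde S=S$, then $\tilde g(c,\cdot,z)=g(c,\cdot,z)$ a.e., for each $c$ and each $z\ne0$.
\end{theorem}

The theorem has a counterpart in which no terminal outcome appears. Let $V$ be a real function on the set of plans, representing a preference over lifetime consumption. Let $V_t(c)$ be the value of $V$ at the plan that remains of $c$ at time $t$. Consider the recursivity axiom

\smallskip\noindent\textbf{(K)} If $c=c'$ on $[0,t]$ and $V_t(c)\ge V_t(c')$ a.s., then $V(c)\ge V(c')$. The inequality is strict unless $V_t(c)=V_t(c')$ a.s.

\begin{corollary}\label{koop}
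Let $V$ be continuous and nonconstant, and assume {\rm(K)}. Let $I$ be the interior of its range, which is an interval. Then there are an increasing homeomorphism $S:I\to\R$ and a generator $g$ such that, whenever $V(c)\in I$, the process $Y_t=S(V_t(c))$ satisfies \eqref{sde} until $V_t(c)$ leaves $I$. Conversely, every bounded solution of \eqref{sde} on $[0,\infty)$ equals $S(V_t(c))$.
\end{corollary}

\begin{example}
Let $g(c,y,z)$ be continuous, and Lipschitz in $(y,z)$ uniformly in $c$. The classical stability and strict comparison theorems show that the $g$-evaluation satisfies the axioms. So does its image under any scale, however irregular.
\end{example}

\begin{example}\label{ex:eu}
For any scale $U$, the evaluation $U^{-1}(E[U(X)|\cF_s])$ satisfies the axioms. Stopped copies of $U^{-1}(y+B^1)$ are $\cE$-martingales. They are not all semimartingales unless $U^{-1}$ is locally a difference of convex functions. Thus the change of scale cannot be omitted from Theorem \ref{main}.
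\end{example}

\begin{remark}
Delbaen, Hu and Bao \cite{DHB} showed that strict monotonicity forces quadratic growth for concave translation invariant utilities with a deterministic generator. Theorem \ref{main} gives the bound \eqref{growth} without concavity or translation invariance.
\end{remark}

\begin{remark}
Stationarity is essential to our proof. The theorem therefore does not contain those of \cite{CHMP,P}, which allow random generators, and we leave the nonstationary ordinal problem open. The generator is only asserted to be Borel. Uniqueness for \eqref{bsde} is proved for the generator we construct; it does not follow from \eqref{growth} alone.
\end{remark}

\section{Brownian scales and related properties}\label{s4}

\begin{lemma}\label{W}
For each $R>1$ there are $\gamma_0,\Lambda>0$ and a nondecreasing function $W$ on $(-R,R)$ with $y\le W(y)\le R$ and $W(R-1)\le R-\gamma_0$, such that $W(Y_{t\wedge\tau})-\Lambda(t\wedge\tau)$ is a supermartingale for every $\cE$-martingale $Y$ on $[0,\tau]$ with values in $(-R,R)$.
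\end{lemma}
\begin{proof}
For small $r>0$ put
\[
W_r(y)=\sup\{EX:\ |X|\le R,\ \|\tau\|_\infty<r,\ e(\tau,X,c)<y\}.
\]
Taking $\tau=0$ gives $W_r(y)\ge y$. If $\|\tau_n\|_\infty\to0$ and $EX_n\to R$, then $e(\tau_n,X_n,c_n)\to R$. So there are $r_0,\gamma_0>0$ with $W_{2r_0}(R-1)\le R-\gamma_0$.

Let $Y$ be an $\cE$-martingale on $[0,\sigma]$, where $\|\sigma\|_\infty<r$. We claim that
\begin{equation}\label{dpp}
W_r(Y_0)\ge E\,W_{r-\sigma}(Y_\sigma).
\end{equation}
The constraints on $\tau$ and $e$ are strict. Hence maximizing sequences for rational $(r,y)$ form a countable list of contracts that suffices for all $(r,y)$. Fix $r'\in(\|\sigma\|_\infty,r)$. Follow the plan of $Y$ up to $\sigma$, and then the first contract in the list that is admissible and $\eps$-optimal for $(r'-\sigma,Y_\sigma)$. By Proposition \ref{ext}, the resulting contract is admissible for $(r,Y_0)$. Letting $\eps\to0$ and $r'\uparrow r$ gives \eqref{dpp}.

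Set $W=r_0^{-1}\int_{r_0}^{2r_0}W_r\,dr$ and $\Lambda=2R/r_0$. Integrating \eqref{dpp} gives $W(Y_0)\ge E[W(Y_\sigma)-\Lambda\sigma]$ for $\sigma\le r_0$. Apply this to the shifts of $Y$.
\end{proof}

We will use the following observation several times. Let $v$ be bounded and measurable on an interval. Suppose that $v(y+B^1_t)-\Lambda t$, stopped on leaving any compact subinterval, is a supermartingale for each $y$. Then
\begin{equation}\label{conc}
v(y)-\Lambda y^2\ \text{ is concave.}
\end{equation}
Indeed, stopping at the exit from $[y-\eta,y+\eta]$ gives the midpoint inequality.

\begin{proposition}\label{chart}
Let a compact set of values be given. After a change of scale, it lies in a bounded open interval $J$ with the following properties.

\noindent{\rm(B1)} The process $y+B^1$, stopped within a compact subset of $J$, is an $\cE$-martingale with plan $c_0$.

\noindent{\rm(B2)} There are increasing, locally bi-Lipschitz functions $p,q$ on $J$, with $p-\Lambda y^2$ concave and $q+\Lambda y^2$ convex, such that for every $\cE$-martingale $Y$ in $J$, $p(Y_t)-\Lambda t$ is a supermartingale and $q(Y_t)+\Lambda t$ is a submartingale.
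\end{proposition}

We call such a scale \emph{Brownian}. By Lemma \ref{reg}, the $\cE$-martingales in a compact subset of $J$ are regular, with a common bound. By (B2), the flows there are uniformly Lipschitz in time.

\begin{proof}
Choose $R$ such that the given set lies in $(-R+1,R-1)$.

\emph{Step 1: a Dirichlet problem.} Let $\zeta_x$ be the exit time of $x+B^1$ from $(0,\ell)$. For Borel $\varphi$ on $[0,\ell]$ with $|\varphi|\le R+2$, and for $t\le2t_0$ with $t_0$ small, put
\[
\Pi_t\varphi(x)=e\big(t\wedge\zeta_x,\ \varphi(x+B^1_{t\wedge\zeta_x}),\ c_0\big).
\]
Let $\mathcal B$ be the set of Borel $\varphi$ with $|\varphi|\le R+1$, $\varphi(0)=-R$ and $\varphi(\ell)=R$. On $\mathcal B$ we have $\Pi_{s+t}=\Pi_s\Pi_t$ for $s+t\le 2t_0$. For $\varphi\in\mathcal B$ and $t\in[t_0,2t_0]$, the payoff has absolute value at most $R+1_{\{\zeta_x>t_0\}}$. As $\ell\to0$, $\zeta_x\to0$ in probability, uniformly in $x$. By monotonicity and continuity of $e$, we can therefore fix $\ell$ such that $\Pi_t\mathcal B\subset\mathcal B$ for $t\in[t_0,2t_0]$ and $\Lambda\ell^2\le\gamma_0/2$.

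The iterates of the least element of $\mathcal B$ under $\Pi_{t_0}$ increase to the least fixed point $u$ of $\Pi_{t_0}$ in $\mathcal B$. For $s\le t_0$, the function $\Pi_su=\Pi_{s+t_0}u$ is another fixed point in $\mathcal B$. Hence
\[
u\le\Pi_su\le\Pi_s\Pi_{t_0-s}u=u .
\]
So $u(x+B^1)$ is an $\cE$-martingale up to $\zeta_x$. The contract defining $\Pi_{t_0}u(x)$ is continuous in $x$, because translations are continuous in $L^1$. Thus $u$ is continuous.

\emph{Step 2: monotonicity.} Choose $x_1<x_2$ with $u(x_1)=-R$, $u(x_2)=R$ and $|u|<R$ in between. Suppose that $u$ is not strictly increasing on $[x_1,x_2]$. Let $\Delta\in(0,x_2-x_1)$ be the largest number such that $u(x+\Delta)\le u(x)$ for some $x\in[x_1,x_2-\Delta]$. Then $u(\cdot+\Delta)\ge u$ on this interval, with strict inequality at its ends and equality at some interior point $x$. Stop $x+B^1$ when it leaves the interval. The $\cE$-martingales $u(x+B^1)\le u(x+\Delta+B^1)$ have the same initial value but differ at time $t_0$ with positive probability. This contradicts strict monotonicity.

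Extend the inverse of $u|_{[x_1,x_2]}$ to a scale, and let $J$ be the image of $(-R+1,R-1)$. Then (B1) holds.

\emph{Step 3.} Put $p=W\circ u$ on $(x_1,x_2)$. By \eqref{conc}, $p-\Lambda x^2$ is concave, so $p$ is locally Lipschitz. For $x\in J$,
\[
\gamma_0\le p(x_2-)-p(x)\le\ell\,p'_+(x)+\Lambda\ell^2 .
\]
Hence $p'_+\ge\gamma_0/2\ell$ on $J$. The function $q$ comes from the same argument with the order reversed, using common constants $\gamma_0$ and $\Lambda$.
\end{proof}

\section{Strict monotonicity is uniform}\label{s5}

\begin{proposition}\label{usm}
Let $(\tau_n,X_n,c_n)$ and $(\tau_n,X_n',c_n)$ be short contracts with uniformly bounded payoffs $X_n\le X_n'$. If the difference of their values tends to $0$, then $X_n'-X_n\to0$ in probability.
\end{proposition}
\begin{proof}
The statement does not depend on the scale. We may thus assume that the associated $\cE$-martingales $Y^n\le Y'^n$ lie in a compact subset of the interval $J$ of a Brownian scale. Suppose that $P(X'_n-X_n\ge\eta_0)\ge\eta_0>0$ for all $n$.

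A \emph{$(\gamma,\eps,\eta)$-amplifier at $x$} is an ordered pair of $\cE$-martingales with a common plan, starting from $x$ and $x+\eps$ and lasting at most time $\gamma$, that succeeds with probability at least $1-\gamma$. Success means that the final gap is $\eta$ and the lower process ends within $\gamma$ of $x$.

\emph{Step 1: amplifiers exist.} Let $G_n(\eps)$ be the event that $Y'^n-Y^n\ge\eps$ at some time up to $\tau_n$. Let $\sigma_n(\eps)$ be the first such time, or $\tau_n$ if there is none. Put $N^n_t=t+|A^n|_t+\langle Y^n\rangle_t$, where $A^n$ is the drift of $Y^n$. The functions
\[
\psi_n(\eps)=EN^n_{\sigma_n(\eps)}-P(G_n(\eps))
\]
are nondecreasing and uniformly bounded. Along a subsequence they converge at the rationals to a function $\psi$.

Given $\gamma\in(0,1)$, put $\gamma'=\gamma^4/16$. Choose a rational $\eta<\eta_0\wedge\gamma$ with $\psi(\eta)-\psi(0+)<\gamma'\eta_0$. For rational $\eps<\eta$ and large $n$, the initial gap is less than $\eps$ and
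\[
E\Big[1_{G_n(\eps)}\big(N^n_{\sigma_n(\eta)}-N^n_{\sigma_n(\eps)}+1_{G_n(\eta)^c}\big)\Big]=\psi_n(\eta)-\psi_n(\eps)<\gamma'P(G_n(\eps)).
\]
Hence the conditional expectation of the bracket, given $\cF_{\sigma_n(\eps)}$, is less than $\gamma'$ on a nonnull part of $G_n(\eps)$. Shift the pair to $\sigma_n(\eps)$ at such a history. Stop it at $\sigma_n(\eta)$, or after time $\gamma$ if that is earlier. By Markov's inequality it is a $(\gamma,\eps,\eta)$-amplifier.

Take cluster points of the starting points, first as $\eps\to0$ and then as $\gamma\to0$. We obtain $x\in J$ and numbers $\eta_n\in(0,4^{-n})$ with this property: for arbitrarily small $\eps$ there is a $(4^{-n},\eps,\eta_n)$-amplifier at a point within $4^{-n}$ of $x$. It is important that $\eta_n$ does not depend on $\eps$.

\emph{Step 2: amplifiers can be chained.} Fix a compact neighbourhood of $x$ in $J$, put $t_n=2^{-n}$, and let $n$ be large. By compactness there is $\delta_n>0$ such that two flows starting in this neighbourhood at distance $\eta_n$ stay at distance at least $\delta_n$ for time $t_n$. For each $n$ choose an amplifier as above, at a point $x_n$, with initial gap $\eps_n\le\delta_{n+1}\wedge4^{-n}$.

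\emph{Stage $n$} moves a pair of processes during $[t_{n+1},t_n]$, starting from $(x_n,x_n+\eps_n)$. First run the amplifier. If it succeeds, add the increments of $B^1$ to both processes, with plan $c_0$, until the lower one meets the curve $t\mapsto\Phi_{t_n-t}(x_{n-1})$. Then let both follow their flows up to $t_n$. The stage stops and \emph{fails} if the amplifier fails, or if the pair reaches the boundary of the neighbourhood or the time $t_n$ before this meeting.

By (B1), both processes are $\cE$-martingales, and they remain ordered. The curve stays within $C2^{-n}$ of $x$, and the Brownian phase has time at least $2^{-n-2}$. So the probability of failure is at most $C2^{-n/2}$. On success, the lower process ends at $x_{n-1}$ and the upper one ends at or above $x_{n-1}+\eps_{n-1}$.

\emph{Step 3.} Fix $n_0$ such that the failure probabilities for $n\ge n_0$ have sum less than $1$. Use the plan $c_0$ up to $t_{N+1}$, and then run the stages $N,N-1,\dots,n_0$, stopping at the first failure. Let $\x_N$ be the contract that pays the final position of the lower process. Let $\x'_N$ pay in addition $\eps_{n_0-1}$ if no stage fails. Backward induction over the stages gives
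\[
\Phi_{t_{N+1}}(x_N)=e(\x_N)\le e(\x'_N)\le\Phi_{t_{N+1}}(x_N+\eps_N).
\]
Both sides tend to $x$. Almost surely only finitely many stages fail, so $\x_N$ and $\x'_N$ converge. Their limits have the same maturity, plan and value. Their payoffs are ordered and differ with positive probability. This contradicts Proposition \ref{ext}(i).
\end{proof}

\section{Indirect utilities under $\cE$}\label{s6}

In Sections \ref{s6}--\ref{s8} we fix a Brownian scale and compact intervals $K\subset K'\subset K''\subset J$, each in the interior of the next. Take $R$ with $J\subset[-R+1,R-1]$, and points $y^*<y^{**}$ of $J$ above $K''$. Let $f$ be continuous and nondecreasing, with $f=0$ up to $\max K''$ and $\{f=1\}=[y^*,\infty)$.

If $\|\tau_n\|_\infty\to0$ and $Ef(X_n)\to1$, with $X_n$ bounded, then $\liminf e(\tau_n,X_n,c_n)\ge y^*$. We can therefore fix $\gamma_1>0$ and a small $T_0>0$ such that, for $\tau\le T_0$ and $|X|\le R$,
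\begin{equation}\label{margin}
e(\tau,X,c)\le\max K''\ \Longrightarrow\ Ef(X)\le1-\gamma_1 .
\end{equation}
By \eqref{small} we may also assume that, for $t\le T_0$, $e(t,y^*,c)<y^{**}$ and $e(t,y,c)\in K''$ for $y\in K$.

For $0<r\le T_0$ and $y<y'$ in $J$, define
\[
\Psi_r(y,y')=\sup E[f(X')-f(X)].
\]
The supremum is over all $\|\tau\|_\infty<r$, plans $c$ and payoffs $-R\le X\le X'\le R$ with $e(\tau,X,c)>y$ and $e(\tau,X',c)<y'$. By Proposition \ref{usm},
\begin{equation}\label{eps0}
\eps_0(\Delta):=\sup\{\Psi_r(y,y'):\ r\le T_0,\ y'-y\le\Delta\}\longrightarrow0\qquad(\Delta\to0).
\end{equation}

Next let $\x=(t,\xi,c)$ have deterministic maturity $t\le T_0$ and payoff in $K$. For $M\ge1$ and $y\in J$, define
\[
\phi^M(\x,y)=\sup\Big\{E\Big[f(X)-M(\xi-X)^+-M\!\int_0^t\!\rho(c,c')\,dr\Big]:\ |X|\le R,\ e(t,X,c')<y\Big\}.
\]
Then $0\le\Psi_r\le1$ and $-2RM\le\phi^M\le1$. For $t=0$ and $y\in K''$ we have $\phi^M(\x,y)=-M(\xi-y)^+$.

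The proof of \eqref{dpp} applies to both functions. For $\phi^M$, use a countable dense set of contracts with the given maturity. Thus, if $Y<Y'$ are $\cE$-martingales in $J$ with a common plan and $\|\sigma\|_\infty<r$, then
\begin{equation}\label{dppPsi}
\Psi_r(Y_0,Y'_0)\ge E\,\Psi_{r-\sigma}(Y_\sigma,Y'_\sigma).
\end{equation}
If $h\le t$, $\hat y$ takes values in $J$, and $e(h,\hat y,c')=y$, then
\begin{equation}\label{dppphi}
\phi^M(\x,y)\ge E\Big[\phi^M(\x^h,\hat y)-M\int_0^h\rho(c,c')\,dr\Big].
\end{equation}

\begin{lemma}\label{slope}
There are $\kappa>0$, independent of $M$, and $L=L(M)\ge M$ with the following properties. For $y\in K''$, all difference quotients of $\Psi_r(y,\cdot)$ on $K''\cap(y,\infty)$ are at least $\kappa$. For $t>0$, all difference quotients of $\phi^M(\x,\cdot)$ on $K''$ lie in $[\kappa,L]$.
\end{lemma}
\begin{proof}
We first show that both functions are concave in the variable $q$. Let $y_1<y'<y_2$, and let $\pi\in(0,1)$ satisfy $\pi q(y_2)+(1-\pi)q(y_1)<q(y')$. Choose $G\in\cF_\eps$ with $P(G)=\pi$. By (B2), for small $\eps$,
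\[
e(\eps,\ y_21_G+y_11_{G^c},\ c_0)<y'.
\]
Given competitors for $y_1$ and $y_2$, wait for time $\eps$. Then use the second one on $G$ and the first one on $G^c$.

For $\Psi$, this is a competitor for $(r,y,y')$ when $\eps$ is small, by \eqref{small} and the strictness of the constraints. Its reward is the mixture of the two rewards. For $\phi^M$, first replace each payoff $X_j$ by $E[X_j|\cF_{t-\eps}]$, with maturity $t-\eps$. This preserves the constraints for small $\eps$. As $\eps\to0$, the shifted payoffs and plans converge to the original ones. Since $\cF_0$ is trivial, the reward converges to the mixture. This proves concavity.

At $y^{**}$ both functions equal $1$, as one sees with the payoff $y^*$. On $K''$ they are at most $1-\gamma_1$, by \eqref{margin}. Concavity gives the lower bound $\kappa$. The upper bound follows from concavity and the inequality $\phi^M\ge-2RM$ at a point of $J$ below $K''$.
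\end{proof}

\begin{lemma}\label{limM}
{\rm(i)} If $\phi^M(\x,y)\ge0$ for all $M$, then $e(\x)\le y$.

\noindent{\rm(ii)} $\limsup_{M\to\infty}\phi^M(\x,e(\x))\le0$.
\end{lemma}
\begin{proof}
Suppose that $\phi^M(\x,y)\ge0$ along a sequence $M\to\infty$. Take $(X_M,c_M)$ optimal within $1/M$. Then $X_M\wedge\xi\to\xi$ and $c_M\to c$ on $[0,t]$. Hence
\[
y>e(t,X_M,c_M)\ge e(t,X_M\wedge\xi,c_M)\longrightarrow e(\x).
\]
This proves (i). If $y=e(\x)$, Proposition \ref{usm} gives $X_M-X_M\wedge\xi\to0$. So $Ef(X_M)\to Ef(\xi)=0$, which proves (ii).
\end{proof}

\section{Finding the drift by testing}\label{s7}

Put $\beta_h=B_h1_{\{|B_h|\le h^{1/4}\}}$. For $c\in\mathbf C$ and $y\in K''$, we ask which premium makes the gamble $z\beta_h$ fair. That is, we define $a_h=a_h(c,y,z)$ by
\begin{equation}\label{test}
e(h,\ y+ha_h+z\beta_h,\ c)=y .
\end{equation}
By (A1), (Co) and \eqref{small}, $a_h$ is well defined and continuous for small $h$, and $ha_h\to0$. Both statements are uniform in $c$, $y$ and bounded $z$.

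Let $Q$ be a countable dense subset of $\mathbf C\times\R^d$ that contains $(c_0,0)$.

\begin{proposition}\label{drift}
Along a subsequence of $h=2^{-j}$, $a_h(c,\cdot,z)$ converges in $L^1(K)$ to a function $a(c,\cdot,z)$, for every $(c,z)\in Q$. For bounded $z$ these limits form a relatively compact set in $L^1(K)$. For each small $\Delta>0$ and a.e.\ $y$,
\begin{align}
|a(c,y,z)|&\le C+m(y)|z|^2,\label{a1}\\
a(c,y+\Delta,z)-a(c,y,z)&\le\eps(\Delta)+\mu(y,\Delta)|z|^2.\label{a2}
\end{align}
Here $m\in L^1(K)$, $\eps$ is nondecreasing with $\eps(0+)=0$, and $\mu\ge0$ is Borel with $\|\mu(\cdot,\Delta)\|_{L^1}\le\eps(\Delta)$. None of $C,m,\eps,\mu$ depends on $(c,z)$.
\end{proposition}
\begin{proof}
For convex $w$ put $\partial_hw(y)=h^{-1}(Ew(y+z\beta_h)-w(y))\ge0$. As $h\to0$, these functions converge vaguely to the measure $\frac12|z|^2w''$. Their integrals over an interval are at most $\frac12|z|^2$ times the $w''$-mass of its $|z|h^{1/4}$-neighbourhood.

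By (B2), $Ep(y+ha_h+z\beta_h)\le p(y)+\Lambda h$. Since $p$ is bi-Lipschitz, this gives $a_h^+\le C(1+\partial_h(\Lambda y^2-p))$. Together with the analogous bound from $q$, we get
\begin{equation}\label{ah1}
|a_h|\le C+\partial_hw_0\quad\text{on }K'',
\end{equation}
for a fixed convex function $w_0$ on $J$.

Fix a small $\Delta>0$, write $\eps_0=\eps_0(\Delta)$, and put
\[
v(y)=\frac2{T_0}\int_{T_0/2}^{T_0}\Psi_r(y,y+\Delta)\,dr,\qquad\text{so that }0\le v\le\eps_0 .
\]
Apply \eqref{dppPsi} to the pair $y+B^1$, $y+\Delta+B^1$, and integrate in $r$. By \eqref{conc}, $w=C\eps_0y^2-v$ is convex. Since $|w|\le C\eps_0$, both the Lipschitz constant of $v$ and the mass of $w''$ are at most $C\eps_0$ on a fixed neighbourhood of $K'$.

Now let $y\in K'$, and put
\[
\hat y=y+ha_h(y)+z\beta_h,\qquad k=h\big(a_h(y+\Delta)-a_h(y)\big).
\]
The payoffs $\hat y$ and $\hat y+\Delta+k$ have values $y$ and $y+\Delta$. If $k\ge0$, then \eqref{dppPsi} and Lemma \ref{slope} give
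\[
v(y)\ge Ev(\hat y)-C\eps_0h+\kappa k\ge Ev(y+z\beta_h)-C\eps_0h(1+|a_h(y)|)+\kappa k .
\]
With \eqref{ah1}, it follows that
\begin{equation}\label{ah2}
\big(a_h(y+\Delta)-a_h(y)\big)^+\le C\eps_0+C\,\partial_h(w+\eps_0w_0)(y),\qquad y\in K'.
\end{equation}

Let $\chi\ge0$ be a Lipschitz cutoff, equal to $1$ on $K$ and supported inside $K'$. The function $(\chi a_h)(\cdot+\Delta)-\chi a_h$ has integral zero, so its $L^1$ norm is twice that of its positive part. By \eqref{ah1} and \eqref{ah2}, this norm is at most $C(1+|z|^2)(\eps_0(\Delta)+\Delta)$. Compactness follows from \eqref{eps0} and the Kolmogorov--Riesz criterion. A diagonal argument gives the subsequence.

Pass to the limit in \eqref{ah1} and \eqref{ah2} in the sense of measures, and take absolutely continuous parts. This gives \eqref{a1} and \eqref{a2}, with $\eps=C\eps_0$. A Borel choice of $\mu$ is the supremum of $|z|^{-2}(a(c,y+\Delta,z)-a(c,y,z)-\eps(\Delta))^+$ over $(c,z)\in Q$ with $z\ne0$.
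\end{proof}

\section{Which semimartingales are $\cE$-martingales?}\label{s8}

The drift $a$ is defined only for a.e.\ $y$, whereas a process may spend positive time at a single level. We first give it a value along every regular process. Choose small $\delta_k>0$ with $2\delta_{k+1}\le\delta_k$ and $\sum_k\eps(2\delta_k)<\infty$.

Let $T\le T_0$ be dyadic and let $c$ be a plan. Let $Y=Y_0+A+\int Z\,dB$ be regular on $[0,T]$, with values in a compact subset of the interior of $K$. A \emph{drift field} for $(c,Z)$ is a limit
\[
F_t(y)=\lim_n a(c^n_t,y,Z^n_t)\quad\text{in }L^1([0,T]\times\Omega\times K).
\]
Here the $(c^n,Z^n)$ are predictable step processes on dyadic grids, with finitely many values in $Q$, such that $c^n\to c$ in measure and $Z^n\to Z$ in $L^2$. A drift field inherits \eqref{a1} and \eqref{a2}, with $Z_t$ in place of $z$. Let $\|\cdot\|$ be the norm of $L^1(dt\times dP)$.

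\begin{lemma}\label{trace}
Let $F$ be a drift field. The processes $F^k_t=\delta_k^{-1}\int_{\delta_k}^{2\delta_k}F_t(Y_t+u)\,du$ converge a.e.\ and in $L^1$ to a process $\bar F$. Moreover
\begin{equation}\label{tr}
\delta_k^{-1}\int_{\delta_k}^{2\delta_k}\|F(Y+u)-\bar F\|\,du\longrightarrow0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $u_k$ be independent and uniform on $[\delta_k,2\delta_k]$, on an auxiliary space, and include this space in the norm. Put $G_k=F(Y+u_k)$. By \eqref{occ}, \eqref{a1} and \eqref{a2},
\[
\|G_k\|\le C,\qquad\|(G_k-G_{k+1})^+\|\le C\eps(2\delta_k).
\]
Since $|x|=2x^+-x$ and the signed integrals telescope, $\sum_k\|G_k-G_{k+1}\|<\infty$. By Jensen's inequality, $\|F^k-F^{k+1}\|$ and $\|G_k-F^{k+1}\|$ are both at most $\|G_k-G_{k+1}\|$. The claims follow.
\end{proof}

\begin{proposition}\label{ident}
Let $F$ be any drift field for $(c,Z)$. Then $Y$ is an $\cE$-martingale with plan $c$ if and only if $A_t=\int_0^t\bar F_r\,dr$.
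\end{proposition}
\begin{proof}
Put $D_t=\int_0^t\bar F_r\,dr-A_t$, with Jordan decomposition $D=D^+-D^-$. We regard $D$ as the dividend paid by $Y$. Let $\x=(T,Y_T,c)$, and put
\[
\phi_t(y)=\phi^M(\x^t,y),\qquad\Theta_t=\phi_t(Y_t).
\]
Then $\Theta_T=0$.

\emph{Step 1.} We show that, for dyadic $s<t\le T$,
\begin{equation}\label{key}
\Theta_s\ge E\big[\Theta_t+\kappa(D_t-D_s)-L(D^-_t-D^-_s)\,\big|\,\cF_s\big].
\end{equation}
Fix a large $k$, an index $n$ and $u\in[\delta_k,2\delta_k]$. Take a small $h$ in the subsequence of Proposition \ref{drift}, and let $t_i=s+ih$. Write $(c_i,Z_i)$ for the value of $(c^n,Z^n)$ on $(t_i,t_{i+1}]$. Put
\[
y_i=Y_{t_i}+u+\int_s^{t_i}(Z^n-Z)\,dB .
\]
Let $\nu\ge1$ be the first $i$ such that $y_i\notin K$ or $t_i=t$. For $i<\nu$ put
\[
\hat y_{i+1}=y_i+ha_h(c_i,y_i,Z_i)+Z_i\,\beta_h\circ\theta_{t_i},\qquad k_i=\hat y_{i+1}-y_{i+1}.
\]
By \eqref{test} and \eqref{dppphi}, on $\{i<\nu\}$,
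\[
\phi_{t_i}(y_i)\ge E\Big[\phi_{t_{i+1}}(\hat y_{i+1})-M\int_{t_i}^{t_{i+1}}\rho(c,c^n)\,dr\,\Big|\,\cF_{t_i}\Big].
\]
By Lemma \ref{slope}, on $\{i+1<\nu\}$,
\[
\phi_{t_{i+1}}(\hat y_{i+1})\ge\phi_{t_{i+1}}(y_{i+1})+\kappa k_i-Lk_i^- .
\]
Adding these inequalities gives
\begin{equation}\label{disc}
\phi_s(Y_s+u)\ge E\Big[\phi_{t_\nu}(\hat y_\nu)+\sum_{i<\nu-1}(\kappa k_i-Lk_i^-)-M\int_s^t\rho(c,c^n)\,dr\,\Big|\,\cF_s\Big].
\end{equation}

We average over $u$ and let $h\to0$, $n\to\infty$ and $k\to\infty$, in this order. In the first two limits, $\max_i|y_i-Y_{t_i}-u|\to0$ in probability. So $P(t_\nu<t)\to0$ and $\hat y_\nu\to Y_t+u$, uniformly in $u$. Furthermore
\[
k_i-(D_{t_{i+1}}-D_{t_i})=\int_{t_i}^{t_{i+1}}\big(a_h(c_i,y_i,Z_i)-\bar F_r\big)dr+Z_i(\beta_h-B_h)\circ\theta_{t_i}.
\]
The absolute values of the last terms have a sum that tends to $0$ in $L^1$ as $h\to0$. For $r\in(t_i,t_{i+1}]$ put $\eta_r=y_i-Y_r-u$, which does not depend on $u$. Extend $F$ by zero outside $K$. The sum of the absolute values of the integrals, averaged over $u$ and $\omega$, is at most the left side of \eqref{tr} plus
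\[
\delta_k^{-1}E\int_s^t\Big(\|a_h(c^n_r,\cdot,Z^n_r)-F_r\|_{L^1(K)}+\|F_r(\cdot+\eta_r)-F_r\|_{L^1(\R)}\Big)dr .
\]
This expression vanishes in the first two limits, by the definition of $F$ and the continuity of translations. Thus we may replace $k_i$ by $D_{t_{i+1}}-D_{t_i}$ in \eqref{disc}. The negative parts of these increments have sum at most $D^-_t-D^-_s$. Since $\phi$ is bounded and $L$-Lipschitz on $K''$, we obtain \eqref{key}.

\emph{Step 2.} Suppose that $D=0$. Then \eqref{key} with $t=T$ gives $\Theta_s\ge0$ for every $M$. By Lemma \ref{limM}(i), $e(\x^s)\le Y_s$.

\emph{Step 3.} Suppose that $Y$ is an $\cE$-martingale. By \eqref{dppphi}, $\Theta$ is a supermartingale. Let $H$ be a predictable $\{0,1\}$-valued step process on a dyadic grid. On each interval of the grid, use \eqref{key} where $H=1$ and the supermartingale inequality where $H=0$. This gives
\[
\Theta_0\ge E\int_0^TH\,(\kappa\,dD-L\,dD^-).
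\]
By approximation, the same holds for the indicator $H$ of any predictable set. Choose a set that carries $dD^+$ and is null for $dD^-$. Then
\[
\kappa\,ED^+_T\le\phi^M(\x,e(\x)).
\]
Since $\kappa$ does not depend on $M$, Lemma \ref{limM}(ii) gives $D^+=0$.

\emph{Step 4.} Define $\phi^M$ with the order of values reversed, so that $p$ takes the place of $q$. Steps 1--3 did not use the sign of $u$, so they apply again. They give $e(\x^s)\ge Y_s$ in Step 2 and $D^-=0$ in Step 3. Continuity of paths completes the proof.
\end{proof}

\begin{corollary}\label{cont}
The map $(c,z)\mapsto a(c,\cdot,z)\in L^1(K)$ extends continuously from $Q$ to $\mathbf C\times\R^d$.
\end{corollary}
\begin{proof}
Let two sequences in $Q$ tend to $(c,z)$, and let the corresponding functions converge to $\alpha$ and $\alpha'$. By compactness it suffices to prove that $\alpha=\alpha'$. If not, they differ at a common Lebesgue point $y_0$ inside $K$. We may assume that $\alpha(y_0)\ne0$.

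Equation \eqref{zv} has a local solution $Y$ from $y_0$ whose occupation measure is absolutely continuous. For $z\ne0$ this was recalled in Section \ref{s2}. For $z=0$, \eqref{a1} and \eqref{a2} show that $\alpha$ and $\alpha'$ are bounded and have essential one-sided limits everywhere. Hence they are essentially continuous at $y_0$, and we can define $Y$ by $\int_{y_0}^{Y_t}dy/\alpha(y)=t$.

Let $\tau$ be the exit time of $Y$ from a small neighbourhood of $y_0$. Use the plan $c$ before $\tau$. After $\tau$, continue $Y$ by the flow, with plan $c_0$, up to a small dyadic time $T$. Then
\[
F_t=\alpha\,1_{\{t\le\tau\}}+a(c_0,\cdot,0)\,1_{\{t>\tau\}}
\]
is a drift field. Before $\tau$ we have $\bar F=\alpha(Y)$, by Lebesgue's differentiation theorem. After $\tau$, $\bar F$ is the derivative of the flow, by Proposition \ref{ident} applied to flows. So $Y$ is an $\cE$-martingale, by the same proposition.

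Replacing $\alpha$ by $\alpha'$ gives another drift field for the same process. Therefore $\alpha'(Y)=\alpha(Y)$ a.e.\ before $\tau\wedge T$. The expected occupation measure has a positive density on at least one side of $y_0$. This contradicts $\alpha(y_0)\ne\alpha'(y_0)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s9}

We say that a scale $S$ and a generator $g$ \emph{describe $\cE$} on an open interval $U$ if the following holds for every plan and every bounded stopping time $\tau$. A continuous adapted process $Y$, with values in a compact subset of $U$, is an $\cE$-martingale on $[0,\tau]$ if and only if $S(Y)$ solves \eqref{sde} there.

It is enough to check this for small deterministic dyadic horizons. Indeed, both properties are local in time and are preserved by shifts, and a stopped process can be continued by the flow.

\emph{Step 1: a local description.} Keep the notation of Sections \ref{s6}--\ref{s8}. For $y$ inside $K$ put
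\[
g(c,y,z)=-\limsup_{k\to\infty}\ \delta_k^{-1}\int_{\delta_k}^{2\delta_k}a(c,y+u,z)\,du .
\]
By \eqref{a1}, the bound \eqref{growth} holds if $z=0$ or if $y$ is a Lebesgue point of $m$. At the other points we set $g=0$. By \eqref{occ}, this change does not affect $g(c,Y,Z)$ for a regular process $Y$.

Corollary \ref{cont} and \eqref{a1} show that $F_t=a(c_t,\cdot,Z_t)$ is always a drift field. Lemma \ref{trace} gives $\bar F=-g(c,Y,Z)$. Both $\cE$-martingales and solutions of \eqref{sde} are regular, by Lemma \ref{reg}. So Proposition \ref{ident} says that the Brownian scale and $g$ describe $\cE$ on the interior of $K$.

We now return to the original scale. We have obtained, for each $j\ge1$, a pair $(S_j,g_j)$ that describes $\cE$ on $U_j=(-j,j)$.

\emph{Step 2: changes of scale.} Call a map \emph{smooth} if it has a positive, locally absolutely continuous derivative. By It\^o's formula, a smooth change of scale $\psi$ turns a description into another one, with
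\[
\tilde g(c,\psi(y),\psi'(y)z)=\psi'(y)g(c,y,z)-\tfrac12\psi''(y)|z|^2 .
\]
Conversely, the transition map $\psi$ between two descriptions on the same interval is smooth. To see this, let $Y$ solve \eqref{sde} in the first scale, with plan $c_0$ and $Z=(1,0,\dots,0)$. Start it from an arbitrary point and stop it on leaving a compact interval. It is an $\cE$-martingale. After a smooth change of the first scale, $Y$ is a martingale with volatility bounded above and away from zero. After a smooth change of the second, $\psi(Y_t)-\Lambda t$ is a supermartingale, by Lemma \ref{reg}. As in \eqref{conc}, $\psi-Cy^2$ is concave.

The drift of $\psi(Y)$ is absolutely continuous. By the It\^o--Tanaka formula, $\psi''$ therefore has no singular part. Exchanging the two scales shows that $\psi^{-1}$ is locally Lipschitz, so $\psi'>0$.

\emph{Step 3: gluing.} The $S_j$ form an atlas of $\R$ with smooth transitions. Take a locally finite partition of unity $(\chi_j)$ subordinate to $(U_j)$, whose members are $C^1$ in this atlas. Define $S$ by $dS=\sum_j\chi_j\,dS_j$. Each $S\circ S_j^{-1}$ is smooth on $S_j(U_j)$. After composition with a diffeomorphism, $S$ maps onto $\R$. Rewrite each $g_j$ in the scale $S$, and put $g=g_j$ on $S(U_j\setminus U_{j-1})$, where $U_0=\emptyset$.

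We show by induction that $(S,g)$ describes $\cE$ on $U_j$. This is clear for $j=1$. Assume it for $j-1$, and let $Y$ take values in a compact subset of $U_j$. On a stochastic interval where $Y$ stays in a compact subset of $U_{j-1}$, the equations with $g$ and $g_j$ are equivalent, since both characterize $\cE$-martingales. Countably many such intervals cover $\{Y\in U_{j-1}\}$. Elsewhere $g=g_j$. So the two equations are equivalent for $Y$. We conclude that
\begin{equation}\label{glob}
(S,g)\text{ describes }\cE\text{ on }\R .
\end{equation}

\emph{Step 4: conclusion.} By Proposition \ref{ext}(iii) and \eqref{glob}, $S(\cE_{\cdot,t}[X;c])$ is a bounded solution of \eqref{bsde}. If $Y$ is any bounded solution, then $S^{-1}(Y)$ is an $\cE$-martingale. By (A3) it equals $\cE_{\cdot,t}[X;c]$. The process $Z$ is determined by $Y$.

Any other pair $(\tilde S,\tilde g)$ as in the theorem also describes $\cE$ on $\R$. By Step 2, $\tilde S\circ S^{-1}$ is smooth. If $\tilde S=S$ and $z\ne0$, the stopped solutions of \eqref{zv} with $\alpha=-g(c,\cdot,z)$ also solve the equation with $\tilde g$. Hence $\tilde g(c,\cdot,z)=g(c,\cdot,z)$ a.e. \qed

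\section{Proofs of Proposition \ref{ext} and Corollary \ref{koop}}\label{s10}

\subsection{Deterministic maturities}
Let $\x=(T,X,c)$. We have
\begin{equation}\label{shift}
\cE_{s,T}[X;c]=e(\x^s)\quad\text{a.s.}
\end{equation}
If $\x^s$ takes finitely many values, this follows from (A4) and (St). The general case follows from (Co), because the contracts with a given maturity and a given bound on the payoff form a separable metric space.

The contract-valued process $s\mapsto\x^s$ has a continuous version. To see this, embed $\mathbf C$ in a separable Banach space. Approximate $X$ and $c$ in $L^1$ by bounded continuous functions of $\omega$ and of $(t,\omega)$. The shifts of the approximants are continuous in $s$. The $L^1$ distance between two such shifts is bounded by the conditional expectation, given $\cF_s$, of the original distance. By Doob's inequality a subsequence converges a.s., uniformly in $s$. By the strong Markov property, the limit equals $\x^\sigma$ at each stopping time $\sigma$. Thus the \emph{value process} $Y_s=e(\x^s)$ is continuous.

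It is also bounded. Put $\bar\Phi_t(R)=\sup_ce(t,R,c)$. This number is finite, since otherwise pasting plans along a countable $\cF_1$-measurable partition would make some $\cE_{1,1+t}[R;c]$ unbounded. By (A3), $\bar\Phi_{t+r}(R)\le\bar\Phi_t(R+1)$ for $r\le T_R$. So $\bar\Phi_t(R)$ is locally bounded above in $t$. The lower bound is similar.

\subsection{Random maturities}
Let $\x=(\tau,X,c)$, with $|X|\le R$ and $\tau\le T\le T_R$. Put $\hat X=\Phi^{-1}_{T-\tau}(X)$, which is defined by the choice of $T_R$. Let $\hat c$ equal $c$ up to $\tau$ and $c_0$ afterwards. Define
\[
e(\x)=e(T,\hat X,\hat c).
\]
By (A3) and \eqref{shift}, this does not depend on $T$, and it extends $e$. Property (i) follows from the axioms. The value process $\hat Y$ of $(T,\hat X,\hat c)$ satisfies $\hat Y_\sigma=e(\x^\sigma)$ for $\sigma\le\tau$, and $\hat Y_\tau=X$.

For (ii) and (iii) it remains to prove the following. \emph{If $Y$ is the value process of a contract $(T,X',c)$ and $Y_\tau=X$, then $Y_0=\hat Y_0$.}

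Let $\hat Y^\eps$ be the value process of $(T,\hat X+\eps,\hat c)$. Strict monotonicity, applied to the shifted contracts, gives $\hat Y^\eps_\tau>Y_\tau$. Take finitely valued stopping times $\tau_n\downarrow\tau$ with $\tau_n\le T$. The events $G_n=\{\hat Y^\eps_{\tau_n}\ge Y_{\tau_n}\}$ have probability tending to $1$. Let $\x_n$ agree with $(T,X',c)$, except that on $G_n$ it uses the plan $c_0$ after $\tau_n$ and pays $\hat X+\eps$. Backward induction over the values of $\tau_n$ gives $e(\x_n)\ge Y_0$. Since $\x_n\to(T,\hat X+\eps,\hat c)$, we get $\hat Y_0^\eps\ge Y_0$. Hence $\hat Y_0\ge Y_0$. The reverse inequality follows with $\hat X-\eps$. This proves Proposition \ref{ext}. \qed

\subsection{Proof of Corollary \ref{koop}}
Given plans $c',c''$ and $\lambda\in[0,\infty]$, let $c^{(\lambda)}$ follow $c''$ up to time $\lambda$ and $c'$ afterwards. This is a continuous path from $c'$ to $c''$. So the range of $V$ is an interval.

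Given a compact subset of $I$, choose $c',c''$ such that it lies in $(V(c'),V(c''))$. Put
\[
\lambda_-(y)=\inf\{\lambda:V(c^{(\lambda)})\ge y\},\qquad\lambda_+(y)=\inf\{\lambda:V(c^{(\lambda)})>y\}.
\]
These functions are nondecreasing, and are left and right continuous respectively. Both satisfy $V(c^{(\lambda_\pm(y))})=y$. For an $\cF_t$-measurable $X$ with values in the compact set, let $\tilde c$ follow $c$ up to time $t$ and then start the plan $c^{(\lambda_-(X))}$. Define
\[
\cE_{s,t}[X;c]=V_s(\tilde c).
\]
By (K), any other continuation with value $X$ gives the same result. Formula \eqref{shift} holds by construction.

We check continuity. Let $(t_n,X_n,c_n)\to(t,X,c)$. For all but countably many small $\eps>0$, $X-\eps$ is a.s.\ a continuity point of $\lambda_-$. For such $\eps$, continuity of $V$ gives
\[
\liminf e(t_n,X_n,c_n)\ge\lim e(t_n,X_n-\eps,c_n)=e(t,X-\eps,c).
\]
The right side tends to $e(t,X,c)$ as $\eps\to0$, by left continuity of $\lambda_-$. The upper limit is treated with $\lambda_+$.

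Identify $I$ with $\R$ by an increasing homeomorphism. Then \eqref{small} holds, and (K) gives the six axioms for short contracts. Only these were used in the proofs of Proposition \ref{ext}(i), (ii) and of \eqref{glob}. Let $(S,g)$ be the resulting pair. The arguments of the two preceding subsections apply with $V_t(c)$ as the value process $Y$. They show that $V_t(c)$ has a continuous version, which is an $\cE$-martingale when stopped within a compact subset of $I$. The first assertion now follows from \eqref{glob}.

Conversely, let $Y$ be a bounded solution of \eqref{sde} on $[0,\infty)$. By \eqref{glob} and (K), for every $t$ the number $S^{-1}(Y_0)$ is the value of a plan that agrees with $c$ up to time $t$. These plans converge to $c$ as $t\to\infty$. Hence $S^{-1}(Y_0)=V(c)$. The same argument, applied to the shifts, gives $S^{-1}(Y_t)=V_t(c)$. \qed

\end{document}
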